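\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vf}{{\bf f}}
\newcommand{\vq}{{\bf q}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\tD}{\mathbb{D}}
\newcommand{\tI}{\mathbb{I}}
\newcommand{\tZ}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Weak and variational entropy solutions for steady flow of an internally heated perfect gas}
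\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the steady Navier--Stokes--Fourier system for the perfect gas, with pressure $\vr\vt$ and internal energy $c_v\vt$, in a bounded three-dimensional domain with isothermal no-slip walls. For large data and any uniformly positive heat source we construct a variational entropy solution. It is a weak solution if the heat conductivity grows faster than linearly. Neither a cold pressure nor a hard sphere singularity is needed. The proof combines local pressure estimates with convex test functions, which prevent the pressure from concentrating on thin sets.
\end{abstract}

\section{Introduction}

The perfect gas is the standard model of thermal convection and aerodynamics. The existence theory for large steady flows has so far had to change its equation of state at high densities, either by adding a cold pressure $\vr^\gamma$ with $\gamma>1$ or by making the pressure blow up at a finite density. Here we keep the equation of state as it is. Our starting point is the method of local pressure estimates, in the form used by Piasecki and Pokorn\'y \cite{PP} for reactive mixtures with a cold pressure.

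In a bounded domain $\Omega\subset\R^3$ of class $C^2$ we look for a density $\vr$, a velocity $\vu$ and a temperature $\vt$ such that
\begin{equation}\label{sys}
\begin{gathered}
\Div(\vr\vu)=0,\\
\Div(\vr\vu\otimes\vu)-\Div\tS+\nabla\pi=\vr\vf,\\
\Div\Big(\big(\tfrac12\vr|\vu|^2+\vr e+\pi\big)\vu-\tS\vu+\vq\Big)=\vr\vf\cdot\vu+\vr G .
\end{gathered}
\end{equation}
The walls are at rest and have a constant temperature, and the mass is given:
\begin{equation}\label{bc}
\vu|_{\partial\Omega}={\bf 0},\qquad \vt|_{\partial\Omega}=\vt_D>0,\qquad \int_\Omega\vr=M>0.
\end{equation}
Fix a function $d\in C^2(\overline\Omega)$, positive in $\Omega$, which equals ${\rm dist}(x,\partial\Omega)$ on $\{d\le\delta_0\}$ for some $\delta_0\in(0,1)$. The heat source and the force are measurable and satisfy
\begin{equation}\label{data}
0<\underline G\le G\le\overline G,\qquad \vf=\nabla\Phi+\vf_0,\quad \Phi\in C^1(\overline\Omega),\quad |\vf_0|\le Cd^{1/2}.
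\end{equation}
Thus gravity and centrifugal forces are allowed, together with any bounded force supported inside $\Omega$.

\subsection{Equation of state}
With a constant $c_v>0$, the pressure, the specific internal energy and the specific entropy are
\begin{equation}\label{eos}
\pi=\vr\vt,\qquad e=c_v\vt,\qquad s=c_v\log\vt-\log\vr .
\end{equation}

\subsection{Transport coefficients}
Write $\tD\vu=\frac12(\nabla\vu+(\nabla\vu)^t)$. The viscous stress and the heat flux are
$$
\tS=2\mu(\vt)\big(\tD\vu-\tfrac13\Div\vu\,\tI\big)+\nu(\vt)\Div\vu\,\tI,\qquad \vq=-\kappa(\vt)\nabla\vt .
$$
The function $\mu$ is Lipschitz, $\nu$ and $\kappa$ are continuous, and for some $C\geq1$
\begin{equation}\label{coef}
C^{-1}\le\frac{\mu(\vt)}{(1+\vt)^\alpha},\ \frac{\nu(\vt)}{(1+\vt)^\alpha},\ \frac{\kappa(\vt)}{(1+\vt)^m}\le C .
\end{equation}

\subsection{Entropy balance}
Smooth solutions with positive density and temperature satisfy
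\begin{equation}\label{sigma}
\Div\Big(\vr s\vu+\frac{\vq}{\vt}\Big)=\sigma,\qquad \sigma=\frac{\tS:\nabla\vu}{\vt}+\frac{\kappa|\nabla\vt|^2}{\vt^2}+\frac{\vr G}{\vt}.
\end{equation}
The last term matters for us. Since $\vr^2=(\vr\vt)(\vr/\vt)$, a bound on $\sigma$ implies that a set carrying little pressure also carries little mass.

\section{Notions of solution. Main result}

\begin{df}\label{d1}
A triple $(\vr,\vu,\vt)$ is a variational entropy solution of \eqref{sys}--\eqref{bc} if
\begin{itemize}
\item $\vr\ge0$, $\int_\Omega\vr=M$, and $\vu\in W^{1,q}_0(\Omega)$ for some $q>1$;
\item $\vt>0$ a.e., $\log\vt,\ \vt^{m/2}\in W^{1,2}(\Omega)$, and $\vt=\vt_D$ on $\partial\Omega$;
\item $\pi,\ \tS,\ \sigma,\ d\vr|\vu|^2\in L^1(\Omega)$ and $\vr s\vu\in L^1_{\rm loc}(\Omega)$;
\item the first two equations in \eqref{sys} hold in the sense of distributions in $\Omega$;
\end{itemize}
and the following relations hold:\\
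$\bullet$ the renormalized continuity equation
\begin{equation}\label{ren}
\int_\Omega\Big(B(\vr)\vu\cdot\nabla\psi+\big(B(\vr)-\vr B'(\vr)\big)\Div\vu\,\psi\Big)=0
\end{equation}
for all $\psi\in C^1(\overline\Omega)$ and all $B\in C^1([0,\infty))$ with $B'$ of compact support;\\
$\bullet$ the entropy inequality
\begin{equation}\label{ent}
\int_\Omega\sigma\psi\le-\int_\Omega\Big(\vr s\vu+\frac\vq\vt\Big)\cdot\nabla\psi
\end{equation}
for all non-negative $\psi\in C^1_c(\Omega)$;\\
$\bullet$ the ballistic energy inequality
\begin{equation}\label{bal}
\int_\Omega\sigma\Theta\le-\int_\Omega\Big(\vr s\vu+\frac\vq\vt\Big)\cdot\nabla\Theta+\int_\Omega\vr\,(G+\vf_0\cdot\vu)
\end{equation}
for all positive $\Theta\in C^1(\overline\Omega)$ equal to $\vt_D$ near $\partial\Omega$.
\end{df}

\begin{df}
Such a triple is a weak solution if, in addition, the terms in the third equation of \eqref{sys} are locally integrable and this equation holds in the sense of distributions in $\Omega$.
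\end{df}

Variational entropy solutions for steady flows were introduced in \cite{NP1}, and inequality \eqref{bal} comes from \cite{CF}. The force $\nabla\Phi$ is absent from \eqref{bal} because it does no work in a steady flow.

A variational entropy solution which is smooth on $\overline\Omega$, with $\vr,\vt>0$, is classical. Indeed, $g=\Div(\vr s\vu+\vq/\vt)-\sigma$ is non-negative by \eqref{ent}, and the energy equation holds with the additional source $\vt g$. Then \eqref{bal} reads $\int_\Omega\vt g\le\int_\Omega\Theta g$. As $\Theta$ may be arbitrarily small away from the boundary, $g=0$.

\begin{thm}\label{main}
Assume \eqref{data}, \eqref{eos} and \eqref{coef} with
\begin{equation}\label{range}
0\le\alpha\le1,\qquad m>\max\Big\{\frac{1+\alpha}3,\ 1-\alpha\Big\}.
\end{equation}
Then for all $M>0$ and $\vt_D>0$ problem \eqref{sys}--\eqref{bc} has a variational entropy solution. Moreover, $\vr/\vt\in L^1(\Omega)$ and $\vr\in L^p_{\rm loc}(\Omega)$ for some $p>1$. If $m>1$, this solution is a weak solution.
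\end{thm}

The range \eqref{range} contains $\alpha=m\in(\frac12,1]$, the high temperature exponents which kinetic theory gives for inverse power potentials up to Maxwell molecules. It also contains constant viscosities with $m>1$, and the radiative case $\alpha=1$, $m=3$.

Lions \cite{Li} treated steady heat conducting flows under an a priori constraint on the density in $L^p$, with $p$ large. With only the mass prescribed, solutions were obtained for pressures like $\vr^\gamma+\vr\vt$: for $\gamma>3$ in \cite{MP}, for $\gamma>\frac32$ in \cite{NP1}, and for smaller exponents in \cite{NP2}. Variational entropy solutions exist for all $\gamma>1$, by \cite{JNP} for slip walls and by \cite{PP} for no-slip walls. The cold pressure can be replaced by a hard sphere law $\vr\vt h(\vr)$, which keeps the density bounded. This was done in \cite{CFJP} in the plane and recently by Guo and Pokorn\'y \cite{GP} in space. The latter paper is the closest to ours and supplies our approximate solutions. Theorem \ref{main} removes the bound on the density in the whole range \eqref{range} which \cite{GP} obtains for a prescribed wall temperature. We know of no earlier result for \eqref{eos} in three dimensions with large data and prescribed mass.

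Local pressure estimates go back to \cite{PS,BN,FSW}; see \cite{NP2,PP} for heat conducting flows. They use test functions built from $(x-x_0)/|x-x_0|^\beta$, $\beta<1$, and from $d\nabla d$. Their use for the kinetic energy, and weights given by powers of $d$, appear in \cite{JZ,PW}. They show that a ball of radius $r$ carries pressure at most $r^\beta$. A cold pressure turns this into the bound $r^{1+c}$ for the mass, which is what a velocity in $W^{1,2}$ requires. For the perfect gas there is no such gain, and fast jets concentrated along curves are not excluded. We exclude them by testing with gradients of convex functions given by optimal transport, a device taken from Serre's compensated integrability \cite{Se}. We apply it only across a short range of scales, so that the viscous stress can be treated as an error.

\begin{rmk}
Several cases remain open. We need $\underline G>0$, however small, to control $\int_\Omega\vr/\vt$; for $G\equiv0$ we cannot prevent mass from collecting where the temperature vanishes. We need the lower bound on the bulk viscosity in Section \ref{strong}. Finally, we control the kinetic energy near the wall only with a weight. This is why $\vt_D$ is constant and $\vf_0$ vanishes at the wall.
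\end{rmk}

\section{Approximation}

For a large integer $j$ choose a non-decreasing $h_j\in C^1([0,j+1))$ such that
$$
h_j=1\ \text{on }[0,j],\qquad \lim_{y\to j+1}h_j(y)=\infty,\qquad \int_j^{j+1}(h_j-1)\,{\rm d}y\le1 .
$$
We replace \eqref{eos} by
\begin{equation}\label{eosj}
\pi_j=\vr\vt h_j(\vr),\quad e_j=c_v\vt\min\{1,j\vt\},\quad s_j=\int_1^\vt\frac{e_j'(y)}y\,{\rm d}y-\int_1^\vr\frac{h_j(y)}y\,{\rm d}y .
\end{equation}
Note that $\pi_j\ge\vr\vt$, $e_j\le c_v\vt$ and $|s_j|\le C(1+|\log\vr|+|\log\vt|)$. The functions \eqref{eosj} agree with \eqref{eos} when $\vr\le j$ and $\vt\ge1/j$. The next statement is \cite[Theorem 2]{GP} for these constitutive functions, with $a=j+1$, $A=j$ and $b=1$ in the notation of that paper.

\begin{thm}\label{tGP}
Under the assumptions of Theorem \ref{main}, let $j>M/|\Omega|$. There is a triple $(\vr_j,\vu_j,\vt_j)$ with $0\le\vr_j<j+1$ and the properties in the first two items of Definition \ref{d1}, such that the following holds with \eqref{eosj} in place of \eqref{eos}. We have $\int_\Omega\vr_j\vu_j\cdot\nabla\psi=0$ for all $\psi\in C^1(\overline\Omega)$, and
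\begin{equation}\label{mom}
\int_\Omega(\vr_j\vu_j\otimes\vu_j+\pi_j\tI):\nabla\vphi=\int_\Omega\tS_j:\nabla\vphi-\int_\Omega\vr_j\vf\cdot\vphi
\end{equation}
for all $\vphi\in C^1_c(\Omega)$. Inequalities \eqref{ent} and \eqref{bal} hold, the latter with $\vf$ in place of $\vf_0$. If $m>1$, the total energy equation holds in the sense of distributions in $\Omega$.
\end{thm}

Since $\int_\Omega\vr_j\vu_j\cdot\nabla\Phi=0$, we may write $\vf_0$ in \eqref{bal}. Since $\vr_j$ is bounded, the DiPerna--Lions lemma \cite{DL}, applied to the extensions of $\vr_j$ and $\vu_j$ by zero, gives \eqref{ren}.

\section{Estimates independent of $j$}

In this section we omit the index $j$, and $X\lesssim Y$ means $X\le CY$ with $C$ independent of $j$. We extend $\vr$, $\vu$, $\pi$ and $\tS$ by zero and $\vt$ by $\vt_D$. Put
$$
z=\frac{1+\alpha}m,\quad b=1+\frac{1-\alpha}m,\quad \ell=\max\{z-1,0\},\quad \frac1t=\frac12+\frac z6,\quad \frac1q=\frac12+\frac{1-\alpha}{6m}.
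$$
By \eqref{range} we have $z<3$, $b<2$, $\ell<2$, $t>1$, $q>\frac32$ and $m>\frac12$. We fix $a$ with
\begin{equation}\label{a}
\max\{b/2,\ 1/t\}<a<1
\end{equation}
and define
$$
\Lambda=1+\int_\Omega d^a\vr|\vu|^2,\qquad \Pi=\pi+\vr|\vu|^2,\qquad \cD=\frac{\tS:\nabla\vu}\vt+|\nabla\vt^{m/2}|^2 .
$$
Our first aim is to prove that $\Lambda\lesssim1$.

\subsection{Consequences of the entropy production bound}

From \eqref{coef} we have
\begin{equation}\label{pw}
|\tD\vu|\lesssim(1+\vt)^{\frac{1-\alpha}2}\cD^{\frac12},\qquad |\tS|\lesssim(1+\vt)^{\frac{1+\alpha}2}\cD^{\frac12}.
\end{equation}
Inequality \eqref{bal} with $\Theta\equiv\vt_D$ shows that $\sigma\in L^1(\Omega)$. The inequalities of Sobolev, H\"older and Korn then give $\vt\in L^{3m}(\Omega)$, $\tS\in L^t(\Omega)$ and $\vu\in W^{1,q}_0(\Omega)\subset L^3(\Omega)$. In particular $\Lambda<\infty$. By \eqref{data}, $\int_\Omega\vr|\vf_0||\vu|\lesssim\Lambda^{1/2}$, so the same argument yields
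\begin{equation}\label{e1}
\int_\Omega\sigma+\int_\Omega\Big(\cD+|\nabla\log\vt|^2+\frac\vr\vt\Big)\lesssim\Lambda^{1/2},
\end{equation}
\begin{equation}\label{e2}
\|\vt\|_{3m}+\|\tS\|_t+\|\vu\|_{1,q}\lesssim\Lambda^{\frac1{2m}}+\Lambda^{\frac{1+z}4}+\Lambda^{\frac b4}\lesssim\Lambda .
\end{equation}
By \eqref{mom}, $\nabla\pi\in W^{-1,p}(\Omega)$ for some $p>1$, so $\pi\in L^p(\Omega)$. Hence \eqref{mom} holds for all $\vphi\in C^1(\overline\Omega)$ which vanish on $\partial\Omega$.

For a parameter $\ep\in(0,\frac12]$, to be chosen later, we introduce the maximal function
$$
\cM(x)=\sup_{r>0}\Big(\Lambda^{-1/2}\,r^{-1-\ep}\int_{B_r(x)}\cD\Big)^{1/2}.
$$
It is finite almost everywhere. Constants may depend on $\ep$.

\begin{lem}\label{good}
Let $\lambda\ge1$. For every $x\in\Omega$ with $\cM(x)\le\lambda$,
\begin{equation}\label{g1}
\int_\Omega\frac{|\tS(y)|}{|y-x|^{1-\ep}}\,{\rm d}y\lesssim\Lambda\lambda^\ell .
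\end{equation}
For all $x,x'\in\Omega\cap\{\cM\le\lambda\}$ outside a null set,
\begin{equation}\label{g2}
|\vu(x)|+\frac{|\vu(x)-\vu(x')|}{|x-x'|^{\ep/2}}\lesssim(\Lambda^{1/4}\lambda)^b .
\end{equation}
\end{lem}

\begin{proof}
Put $L=\Lambda^{1/4}\lambda$, $w=\vt^{m/2}-\vt_D^{m/2}$ and $B_r=B_r(x)$, where $r\le R=2\,{\rm diam}\,\Omega$. Let $w_r$ be the mean of $w$ over $B_r$. The Sobolev--Poincar\'e inequality gives
$$
\Big(r^{-3}\int_{B_r}|w-w_r|^6\Big)^{1/6}\lesssim Lr^{\ep/2}.
$$
As $w$ vanishes on a fixed portion of $B_R$, also $|w_R|\lesssim L$. Summing over dyadic radii we get $|w_r|\lesssim L$, and so $\int_{B_r}(1+\vt)^{3m}\lesssim L^6r^3$. Now \eqref{pw} and H\"older's inequality give
\begin{equation}\label{g3}
\int_{B_r}|\tD\vu|\lesssim L^br^{2+\ep/2},\qquad \frac1r\int_{B_r}|\tS|\lesssim L^{1+z}r\le\Lambda\lambda^{1+z}r .
\end{equation}
On the other hand, $r^{-1}\int_{B_r}|\tS|\lesssim\Lambda r^{(1-z)/2}$ by \eqref{e2}. We use the first bound for $\tS$ when $r\le\lambda^{-2}$ and the second otherwise. Thus $r^{-1}\int_{B_r}|\tS|\lesssim\Lambda\lambda^\ell$ for all $r\le R$, and \eqref{g1} follows by summation over dyadic annuli.

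Since $\Delta\vu=2\,\Div\tD\vu-\nabla{\rm tr}\,\tD\vu$ in $\R^3$, the velocity is the convolution of $\tD\vu$ with a kernel which is homogeneous of degree $-2$ and smooth away from the origin. Hence $|\vu(x)|\lesssim\sum r^{-2}\int_{B_r}|\tD\vu|\lesssim L^b$, the sum being over dyadic $r\le R$. For the difference, apply \eqref{g3} at $x$ and at $x'$ on scales $r\lesssim|x-x'|$. On larger scales the two kernels differ by $O(|x-x'|r^{-3})$. Both parts sum to $CL^b|x-x'|^{\ep/2}$.
\end{proof}

\subsection{Local pressure estimates}

We denote by $\cR=\nabla\otimes\nabla\Delta^{-1}$ the double Riesz transform on $\R^3$. The divergence of the momentum equation reads
\begin{equation}\label{lap}
\Delta\pi=\Div\Div(\tS-\vr\vu\otimes\vu)+\Div(\vr\vf)\quad\text{in }\Omega .
\end{equation}
We begin at the wall, with a variant of the boundary test function of \cite{NP2,PP}.

\begin{lem}\label{wall}
For $j$ large and $0<\delta\le\delta_0$,
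\begin{equation}\label{w1}
\int_\Omega\pi\lesssim\Lambda,\qquad \int_{\{d<\delta\}}\big(\pi+\vr(\vu\cdot\nabla d)^2\big)\lesssim\delta^{1-a}\Lambda .
\end{equation}
\end{lem}

\begin{proof}
Take $\vphi=d\nabla d/(d+\delta)$ in \eqref{mom}. Then
$$
\nabla\vphi=\frac\delta{(d+\delta)^2}\nabla d\otimes\nabla d+\frac d{d+\delta}\nabla^2d .
$$
The first matrix is non-negative, $d/(d+\delta)\le(d/\delta)^a$, and $\|\nabla\vphi\|_{t'}\lesssim\delta^{-1/t}\le\delta^{-a}$. Therefore
\begin{equation}\label{w2}
\int_{\{d<\delta\}}\big(\pi+\vr(\vu\cdot\nabla d)^2\big)\lesssim\delta^{1-a}\Big(\Lambda+\int_\Omega\pi\Big).
\end{equation}
Using \eqref{w2} with a small fixed $\delta$, we see that it is enough to prove $\int_\Omega\pi\zeta\le C_\zeta\Lambda$ for each non-negative $\zeta\in C^\infty_c(\Omega)$.

Fix a ball $B$ with centre $y_0$ and $3B\Subset\Omega$. Let $\psi_{y_0}\in C_c^\infty(B)$ be radial about $y_0$ with integral one, let $\psi_y$ be its translate to $y\in B$, and put $\pi_0=\int\pi\psi_{y_0}$. Testing \eqref{mom} with a solution $\vphi\in C_c^\infty(\Omega)$ of $\Div\vphi=\zeta-\psi_{y_0}\int\zeta$, we find
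\begin{equation}\label{w3}
\Big|\int\pi\zeta-\pi_0\int\zeta\Big|\le C_\zeta\Lambda .
\end{equation}
The constant is uniform for $\zeta=\psi_y$, $y\in B$. It remains to bound $\pi_0$. Put
$$
P=\cR:\big(1_{3B}(\tS-\vr\vu\otimes\vu)\big)+\Delta^{-1}\Div(1_{3B}\vr\vf).
$$
By \eqref{lap}, $\pi-P$ is harmonic in $3B$, and by duality $|\int P\psi_y|\lesssim\Lambda$. The mean value property and \eqref{w3} give $\pi-P\ge\pi_0-C\Lambda$ a.e.\ in $B$. By the weak type $(1,1)$ bound for $\cR$ and Chebyshev's inequality, there is a subset of $B$ of positive measure on which $|P|\lesssim\Lambda$, $\vt\lesssim\Lambda$ and $\vr\lesssim1$. For $j$ large we have $\pi=\vr\vt\lesssim\Lambda$ on this subset. Hence $\pi_0\lesssim\Lambda$.
\end{proof}

In the next lemma the interior test function is not cut off around its centre, but only in a layer at the wall. There the error involves the normal velocity, which \eqref{w1} controls. This gives the power $\delta^{-1/2-a}$ instead of $\delta^{-1-a}$, and the gain is needed in Proposition \ref{bound}.

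\begin{lem}\label{local}
Let $x_0\in\Omega$, $\lambda\ge1$, $\cM(x_0)\le\lambda$ and $0<\delta\le\delta_0$. Then for $0<r\lesssim1$
$$
\int_{B_r(x_0)\cap\{d\ge\delta\}}\Pi\lesssim\Lambda\,r^{1-\ep}\big(\delta^{-\frac12-a}+\lambda^\ell\big).
$$
\end{lem}

\begin{proof}
Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. Put
$$
W=(r^2+|x-x_0|^2)^{-\frac{1-\ep}2},\qquad {\bf w}=W(x-x_0),\qquad \vphi=\chi(d/\delta){\bf w}.
$$
Then $|{\bf w}|\lesssim1$ and $\ep W\tI\le\nabla{\bf w}\le W\tI$. So \eqref{mom} gives
$$
\ep\int_{\{d\ge\delta\}}W\Pi\lesssim1+\int_\Omega W|\tS|+\frac1\delta\int_{\{\delta/2<d<\delta\}}\big(\vr|\vu||\vu\cdot\nabla d|+\pi+|\tS|\big).
$$
The second term is estimated by \eqref{g1}. By \eqref{w1} and \eqref{e2}, the last term is at most
$$
\frac C\delta\Big((\delta^{-a}\Lambda)^{\frac12}(\delta^{1-a}\Lambda)^{\frac12}+\delta^{1-a}\Lambda+\delta^{1-\frac1t}\Lambda\Big)\lesssim\delta^{-\frac12-a}\Lambda .
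$$
Finally, $W\gtrsim r^{\ep-1}$ on $B_r(x_0)$.
\end{proof}

\subsection{The pressure on thin sets}

Adding up Lemma \ref{local} over $N$ balls costs a factor $N$, which gives nothing for a neighbourhood of a curve. For the pressure alone, a convex test function lowers the cost to $N^{1/3}$.

\begin{lem}\label{cell}
Let $Q$ be a cube of side $R\le1$ with $3Q\subset\Omega$, divided into $A^3$ equal cubes. If $Q_1,\dots,Q_N$ are some of these and $N\le A^2$, then
$$
\sum_{i=1}^N\int_{Q_i}\pi\lesssim A^{-1/3}\int_{3Q}(\Pi+\vr)+A^{2/3}\int_{3Q}|\tS| .
$$
\end{lem}

\begin{proof}
Let $x_i$ be the centre of $Q_i$ and $r=R/A$. We first recall a classical Minkowski-type construction, cf.\ \cite{AHA}. For $c\in\R^N$ put $g(y)=\max_i(x_i\cdot y-c_i)$ and consider
$$
J(c)=\frac1N\sum_ic_i+\frac1{|B_1|}\int_{B_1}g(y)\,{\rm d}y .
$$
This function is invariant under adding a constant to all $c_i$, and it is coercive modulo such shifts. It is differentiable, with $\partial_iJ=1/N-|C_i|/|B_1|$, where $C_i=\{y\in B_1:g(y)=x_i\cdot y-c_i\}$. At a minimizer, $|C_i|=|B_1|/N$. The function
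$$
\phi(x)=\sup_{y\in B_1}\big(x\cdot y-g(y)\big)
$$
is convex and $1$-Lipschitz. It satisfies $\phi(x_i)=c_i$ and $C_i\subset\partial\phi(x_i)$. So $\partial\phi(x_i)$ contains two points $y,y'$ with $|y-y'|\gtrsim N^{-1/3}$.

Let $k(\tau)$ be the mean of $\phi$ over $\partial B_\tau(x_i)$. The two supporting planes give $k(\tau)-k(0)\ge\tau|y-y'|/4$. As $k$ is convex, $k'\ge|y-y'|/4$. The non-negative measure $\Delta\phi$ satisfies $\Delta\phi(B_\tau(x_i))=|\partial B_\tau|k'(\tau)$ for a.e.\ $\tau$, so
$$
\Delta\phi(B_{2r}(x_i))\gtrsim r^2N^{-1/3}.
$$
Let $\phi_r$ be the mollification of $\phi$ at scale $r$ with a non-negative kernel which is comparable to $r^{-3}$ on $B_{3r}$. Then
$$
|\nabla\phi_r|\le1,\qquad 0\le\nabla^2\phi_r\lesssim r^{-1}\tI,\qquad \Delta\phi_r\gtrsim r^{-1}N^{-1/3}\ \text{ on each }Q_i .
$$
Take $\zeta\in C_c^\infty(3Q)$ with $0\le\zeta\le1$, $\zeta=1$ on $Q$ and $|\nabla\zeta|\lesssim1/R$, and use $\zeta\nabla\phi_r$ in \eqref{mom}. Since $\vr\vu\otimes\vu:\nabla^2\phi_r\ge0$, we obtain
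$$
\frac1{rN^{1/3}}\sum_i\int_{Q_i}\pi\lesssim\frac1R\int_{3Q}(\Pi+\vr)+\frac1r\int_{3Q}|\tS| ,
$$
and it remains to use $N\le A^2$.
\end{proof}

\begin{lem}\label{thin}
There is $c_0>0$, depending only on $a$ and $t$, with the following property. If $r\le1$ and $X$ is a union of at most $C_0r^{-3/2}$ balls of radius $r$, then
$$
\int_X\pi\le C(C_0)\,\Lambda\,r^{c_0}.
$$
\end{lem}

\begin{proof}
By \eqref{w1} we may assume that $r$ is small. Let $\eta\in(0,\frac18]$, $A=\lceil r^{-\eta}\rceil$ and $\delta=A^{-1/6}$. Take nested grids of cubes of sides $rA^k$, $k\ge0$. Let $\cF_0$ consist of the cubes of side $r$ which meet $X\cap\{d\ge\delta\}$. Let $\cF_{k+1}$ consist of the cubes of side $rA^{k+1}$ which contain more than $A^2$ cubes of $\cF_k$. Then
$$
\#\cF_k\lesssim r^{-3/2}A^{-2k}.
$$
So $\cF_k$ is empty unless $A^k\lesssim r^{-3/4}$, and the number of non-empty families is bounded in terms of $\eta$.

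Call a cube of side $rA^{k+1}$ sparse if it contains at least one and at most $A^2$ cubes of $\cF_k$. Each cube of $\cF_0$ lies, for some $k$, in a cube of $\cF_k$ whose parent is sparse. A sparse cube $Q$ meets $\{d\ge\delta\}$ and has side at most $Cr^{1/4}A$, which is much smaller than $\delta$. Hence $3Q\subset\{d>\delta/2\}$. For fixed $k$, the cubes $3Q$ have bounded overlap, and their total volume is at most
$$
C\,\#\cF_k\,(rA^{k+1})^3\lesssim r^{3/2}A^{k+3}\lesssim r^{3/4}A^3 .
$$
We apply Lemma \ref{cell} in every sparse cube and \eqref{w1} in $\{d<\delta\}$. This gives
$$
\int_X\pi\lesssim\Lambda\Big(\delta^{1-a}+A^{-1/3}\delta^{-a}+A^{2/3}\big(r^{3/4}A^3\big)^{1-\frac1t}\Big).
$$
If $\eta$ is small enough in terms of $t$, each term in the bracket is bounded by a positive power of $r$.
\end{proof}

\subsection{Estimate of the kinetic energy}

\begin{prop}\label{tail}
For each $\tau\in(0,2-\ell)$ one can choose $\ep$ so that, for all $\lambda\ge1$ and $0<\delta\le\delta_0$,
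\begin{equation}\label{t1}
\int_{\{d\ge\delta,\ \cM>\lambda\}}\Pi\lesssim\Lambda(\Lambda\lambda)^\tau\big(\delta^{-\frac12-a}\lambda^{-2}+\lambda^{\ell-2}\big).
\end{equation}
\end{prop}

\begin{proof}
It suffices to prove the bound on $Y=\{d\ge\delta,\ \lambda<\cM\le2\lambda\}$ and then to sum over dyadic multiples of $\lambda$. Each $x\in Y$ is the centre of a ball with $\int_{B_r(x)}\cD>\Lambda^{1/2}\lambda^2r^{1+\ep}$. By Vitali's lemma and \eqref{e1}, the set $Y$ is covered by balls $B_i=B_{r_i}(x_i)$ with
\begin{equation}\label{t2}
x_i\in Y,\qquad \sum_ir_i^{1+\ep}\lesssim\lambda^{-2}.
\end{equation}
Put $r_*=(\Lambda\lambda)^{-12/c_0}$ and $\ep=\min\{\frac12,c_0\tau/24\}$.

For the balls with $r_i>r_*$ we have
$$
\sum_{r_i>r_*}r_i^{1-\ep}\lesssim r_*^{-2\ep}\lambda^{-2}\le(\Lambda\lambda)^\tau\lambda^{-2}.
$$
By Lemma \ref{local}, their contribution is bounded by the right-hand side of \eqref{t1}.

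Let $X$ be the union of the other balls. For $r=2^{-k}r_*$, at most $Cr^{-3/2}$ of them have $r/2<r_i\le r$, by \eqref{t2}. Lemma \ref{thin} and \eqref{e1} give
$$
\int_X\pi\lesssim\Lambda r_*^{c_0},\qquad \int_X\vr\le\Big(\int_X\pi\Big)^{\frac12}\Big(\int_\Omega\frac\vr\vt\Big)^{\frac12}\lesssim\Lambda r_*^{c_0/2}.
$$
On $Y$ we have $|\vu|^2\lesssim\Lambda\lambda^4$, by \eqref{g2} and $b<2$. Hence
$$
\int_{X\cap Y}\Pi\lesssim\Lambda^2\lambda^4r_*^{c_0/2}\le\Lambda\lambda^{-2}. \qedhere
$$
\end{proof}

\begin{prop}\label{bound}
We have $\Lambda\lesssim1$. Moreover, for each $g\in(0,2-\ell)$ one can choose $\ep$ so that, for all $\lambda,k\ge1$ and $0<\delta\le\delta_0$,
\begin{equation}\label{b1}
\int_{\{d\ge\delta,\ \cM>\lambda\}}\Pi\le C_\delta\lambda^{-g},\qquad \int_{\{d\ge\delta,\ |\vu|>k\}}\Pi\le C_\delta k^{-g/b}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{a} there is $\omega\in(0,\frac14)$ with $b/2+2b\omega<a$. Put $\tau=\omega(2-\ell)/4$ and
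$$
\lambda=\delta^{-1/4}(\Lambda/\delta)^\omega .
$$
Then $\Lambda\lambda\le(\Lambda/\delta)^2$, and both $\delta^{-1/2}\lambda^{-2}$ and $\lambda^{\ell-2}$ are at most $(\Lambda/\delta)^{-4\tau}$. We use \eqref{g2} and the total mass on $\{\cM\le\lambda\}$, and \eqref{t1} on its complement:
$$
\delta^a\int_{\{d\ge\delta\}}\vr|\vu|^2\lesssim\delta^a(\Lambda^{1/4}\lambda)^{2b}+\Lambda(\Lambda/\delta)^{-2\tau}\le\Lambda^a\delta^{a-\frac b2-2b\omega}+\Lambda^{1-2\tau}\delta^{2\tau}.
$$
Summing over $\delta=2^{-n}\delta_0$ gives $\Lambda\lesssim\Lambda^a+\Lambda^{1-2\tau}$. Since $\Lambda$ is finite, $\Lambda\lesssim1$.

The first bound in \eqref{b1} is now \eqref{t1} with $\tau=2-\ell-g$. The second follows from the first and \eqref{g2}.
\end{proof}

\subsection{Higher integrability of the pressure}

Estimate \eqref{b1} does not yet improve the integrability of $\vr\vu\otimes\vu$. However, only $\cR:(\vr\vu\otimes\vu)$ enters \eqref{lap}, and this is a commutator because $\Div(\vr\vu)=0$, as observed in \cite{Li}. We estimate it by a H\"older truncation of the velocity, in the spirit of \cite{AF}.

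\begin{lem}\label{comm}
There is $p>1$ such that the sequence $\pi_j$ is bounded in $L^p_{\rm loc}(\Omega)$. The sequence $\pi_j-\cR:\tS_j$ is precompact in $L^1_{\rm loc}(\Omega)$.
\end{lem}

\begin{proof}
Let $\zeta\in C_c^\infty(\Omega)$, $0\le\zeta\le1$, and $\tZ=\zeta\vr\vu\otimes\vu$. Constants may depend on $\zeta$. Fix $g$ and $\ep$ as in \eqref{b1}.

Given $\lambda\ge1$, put $k=\lambda^{g/4}$ and let $P_k$ be the projection of $\R^3$ onto $\overline{B_k}$. By \eqref{g2}, the restriction of $P_k\vu$ to $\Omega\cap\{\cM\le\lambda\}$ has an extension $\vv$ to $\R^3$ with $|\vv|\le k$ and with $C^{\ep/2}$ seminorm at most $C\lambda^b$. By \eqref{b1},
\begin{equation}\label{c1}
\int\zeta\vr|\vu||\vu-\vv|\le\int_{\{|\vu|>k\}}\zeta\vr|\vu|^2+\int_{\{\cM>\lambda\}}\zeta\vr\big(|\vu|^2+k|\vu|\big)\lesssim k^{-g/b}+\lambda^{-g}+k\lambda^{-g/2}.
\end{equation}

For dyadic $r\le1$ let $\Delta_r$ be the Littlewood--Paley projection to frequencies of size $1/r$. The kernel of $\Delta_r\cR_{il}$ is $K_{il}=\partial_iK_l$. It is a Schwartz function rescaled to length $r$, with $\|K_{il}\|_1\lesssim1$ and $\|K_l\|_1\lesssim r$. Since $\Div(\zeta\vr\vu)=\vr\vu\cdot\nabla\zeta$,
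$$
\Delta_r\cR:\tZ(x)=\int K_{il}(x-y)(\zeta\vr u_i)(y)\big(u_l(y)-v_l(x)\big)\,{\rm d}y+v_l(x)\,K_l*(\vr\vu\cdot\nabla\zeta)(x),
$$
with summation over $i$ and $l$. Write $u_l(y)-v_l(x)=(u_l-v_l)(y)+v_l(y)-v_l(x)$. Then
$$
\|\Delta_r\cR:\tZ\|_1\lesssim\int\zeta\vr|\vu||\vu-\vv|+\lambda^br^{\ep/2}+kr .
$$
With $\lambda=r^{-\ep/8}$ and \eqref{c1}, this is at most $Cr^c$, where $c>0$ does not depend on $\zeta$.

By Bernstein's inequality, the pieces $\Delta_r\cR:\tZ$ are summable in $L^p(\R^3)$ if $3(1-1/p)<c$. Each piece is bounded in $C^1$, and so is the low frequency part, because $\tZ$ is bounded in $L^1$. Thus $\cR:\tZ$ is bounded in $L^p_{\rm loc}$ and precompact in $L^1_{\rm loc}$. For $p<\frac32$ the same is true of $\Delta^{-1}\Div(\vr\vf)$. By \eqref{lap},
$$
\pi-\cR:\tS+\cR:\tZ-\Delta^{-1}\Div(\vr\vf)
$$
is harmonic in the interior of $\{\zeta=1\}$. It is bounded in $L^1(\Omega)$, hence locally in $C^1$ in that open set. As $\cR:\tS$ is bounded in $L^t$, both claims follow.
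\end{proof}

\section{Limit passage $j\to\infty$}

\subsection{Convergences given by the estimates}

By \eqref{e1}, \eqref{e2} and $\Lambda\lesssim1$, a subsequence satisfies
$$
\begin{aligned}
&\vu_j\rightharpoonup\vu\ \text{ in }W^{1,q}_0(\Omega),\qquad \vu_j\to\vu\ \text{ in }L^2(\Omega)\text{ and a.e.},\\
&\log\vt_j\rightharpoonup\log\vt,\quad \vt_j^{m/2}\rightharpoonup\vt^{m/2}\ \text{ in }W^{1,2}(\Omega),\qquad \vt_j\to\vt\ \text{ a.e.}
\end{aligned}
$$
In particular $\vt>0$ a.e.\ and $\vt=\vt_D$ on $\partial\Omega$. Since $\frac\alpha{3m}+\frac1q=\frac1t<1$, we also have $\tS_j\rightharpoonup\tS$ in $L^t(\Omega)$.

By Lemma \ref{comm} and \eqref{w1}, the pressures are equi-integrable on $\Omega$. From
$$
\vr_j\le\pi_j^{1/2}(\vr_j/\vt_j)^{1/2}
$$
we see that the densities are equi-integrable on $\Omega$ and bounded in $L^{2p/(p+1)}_{\rm loc}(\Omega)$. Hence $\vr_j\rightharpoonup\vr$ in $L^1(\Omega)$ and $\int_\Omega\vr=M$. By \eqref{b1}, the sequence $\vr_j|\vu_j|^2$ is equi-integrable on compact subsets of $\Omega$. Finally, $|\{\vr_j>j\}|\le M/j$, so $\pi_j-\vr_j\vt_j\to0$ in $L^1(\Omega)$.

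\subsection{Compactness of the density}\label{strong}

We follow the scheme of Lions \cite{Li} and Feireisl \cite{Fe}. Our situation is the borderline one, in which the oscillations of the density are only square integrable, with a weight that may degenerate. We therefore argue pointwise, by means of the Young measure.

\smallskip
\noindent{\bf Step 1. The effective viscous flux.}
Put $\nu_0=\frac43\mu+\nu$. Since $\cR:\tD\vu_j=\Div\vu_j$,
$$
\cR:\tS_j-\nu_0(\vt_j)\Div\vu_j=2\cR:\big(\mu(\vt_j)\tD\vu_j\big)-2\mu(\vt_j)\,\cR:\tD\vu_j .
$$
The right-hand side is precompact in $L^1(\Omega)$. Indeed, $\mu(\vt_j)$ converges strongly in $L^r(\Omega)$ for some $r>q'$. Up to an error which is arbitrarily small in $L^1(\Omega)$ for large $j$, we may thus replace it by a fixed smooth function. The commutator of $\cR$ with a smooth function is compact on $L^q(\Omega)$. Together with Lemma \ref{comm}, this shows that a subsequence of $\vr_j\vt_j-\nu_0(\vt_j)\Div\vu_j$ converges almost everywhere.

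Consequently, the Young measure of $(\vr_j,\Div\vu_j)$ is carried by a line. Let $\la\cdot\ra$ denote integration in $y$ against the Young measure of $\vr_j$. The line is the graph of
\begin{equation}\label{line}
D(y)=\Div\vu+K(y-\vr),\qquad K=\frac\vt{\nu_0(\vt)}>0 .
\end{equation}
Note that $K\lesssim(1+\vt)^{1-\alpha}\in L^1(\Omega)$. Let $V=\la(y-\vr)^2\ra$. By \eqref{coef} we have $\nu_0\lesssim\nu$, so $\nu_0(\vt_j)(\Div\vu_j)^2/\vt_j\lesssim\sigma_j$. Lower semicontinuity gives
\begin{equation}\label{var}
\int_\Omega\frac{\la D^2\ra}K=\int_\Omega\Big(\frac{(\Div\vu)^2}K+KV\Big)<\infty .
\end{equation}

\smallskip
\noindent{\bf Step 2. Renormalization of the limit.}
Let $T$ be smooth, concave and non-decreasing, with $T(y)=y$ for $y\le1$ and $T$ constant for $y\ge3$. Put $T_n(y)=nT(y/n)$. Passing to the limit in \eqref{ren} with $B=T_n$, we get
$$
\Div(\la T_n\ra\vu)=R_n:=\la(T_n-yT_n')D\ra\quad\text{in }\R^3,
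$$
all functions being extended by zero. As $\la T_n\ra$ is bounded, the DiPerna--Lions lemma applies. Let $B\in C^1([0,\infty))$ with $B'=0$ on $[L,\infty)$, and put $\beta(y)=yB'(y)-B(y)$. Integrating the renormalized equation, we find
\begin{equation}\label{r1}
\int_\Omega\beta(\la T_n\ra)\Div\vu=\int_\Omega B'(\la T_n\ra)R_n .
\end{equation}

Let $n\ge2L$. At a point where $\la T_n\ra\le L$, the Young measure gives mass at least $\frac12$ to $[0,2L]$. Hence $V\ge\frac12(\vr-2L)_+^2$, and $\la y^2\ra\le C_L(1+V)$ there. At such a point
$$
|R_n|\lesssim\la y^21_{\{y>n\}}\ra^{1/2}\la D^2\ra^{1/2}\le C_L(K+KV)^{1/2}\big(\la D^2\ra/K\big)^{1/2}.
$$
The last function is integrable by \eqref{var}. The middle one tends to zero a.e., because $V<\infty$ a.e. So the right-hand side of \eqref{r1} tends to zero. Since $\la T_n\ra\to\vr$ a.e., we obtain $\int_\Omega\beta(\vr)\Div\vu=0$. On the other hand, \eqref{ren} with $\psi\equiv1$ gives $\int_\Omega\la\beta D\ra=0$ in the limit.

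For $\tau>0$ the function $\beta(y)=T_n((y-\tau)_+)$ is of the above form, with $B(y)=-y\int_y^\infty\beta(w)w^{-2}\,{\rm d}w$. Letting $\tau\to0$, we arrive at
\begin{equation}\label{r2}
\int_\Omega T_n(\vr)\Div\vu=0=\int_\Omega\la T_nD\ra .
\end{equation}

\smallskip
\noindent{\bf Step 3. Absence of oscillations.}
From \eqref{line} and \eqref{r2},
$$
\int_\Omega K\big\la(T_n(y)-T_n(\vr))(y-\vr)\big\ra=\int_\Omega\big(T_n(\vr)-\la T_n\ra\big)\Div\vu .
$$
The integrand on the right tends to zero a.e.\ as $n\to\infty$. It is dominated by $V^{1/2}|\Div\vu|$, which is integrable by \eqref{var}. The integrand on the left is non-negative and tends to $KV$. By Fatou's lemma, $V=0$ a.e. Thus, for a subsequence,
$$
\vr_j\to\vr\quad\text{in }L^1(\Omega)\text{ and a.e.}
$$

\subsection{End of the proof of Theorem \ref{main}}

By Vitali's theorem, $\pi_j\to\vr\vt$ in $L^1(\Omega)$, while $\vr_j\vu_j$ and $\vr_j\vu_j\otimes\vu_j$ converge in $L^1_{\rm loc}(\Omega)$. This gives the continuity equation, the momentum equation and \eqref{ren}. Fatou's lemma gives $\vr/\vt,\ d^a\vr|\vu|^2\in L^1(\Omega)$.

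We turn to \eqref{ent} and \eqref{bal}. The sequences
$$
\Big(\frac{\mu(\vt_j)}{\vt_j}\Big)^{\frac12}\big(\tD\vu_j-\tfrac13\Div\vu_j\,\tI\big),\qquad \Big(\frac{\nu(\vt_j)}{\vt_j}\Big)^{\frac12}\Div\vu_j,\qquad \kappa(\vt_j)^{\frac12}\nabla\log\vt_j
$$
are bounded in $L^2(\Omega)$, and their coefficients converge a.e. So they converge weakly to the corresponding expressions in $(\vu,\vt)$. Together with Fatou's lemma for $\vr_jG/\vt_j$, this shows that the left-hand sides of both inequalities are lower semicontinuous.

The right-hand sides converge. First, $\kappa(\vt_j)^{1/2}$ converges strongly in $L^2(\Omega)$, so $\vq_j/\vt_j\rightharpoonup\vq/\vt$ in $L^1(\Omega)$. Second, $\vr_js_j^2$ is bounded in $L^1_{\rm loc}(\Omega)$, because
$$
\vr_js_j^2\lesssim\vr_j(1+\log^2\vr_j)+\vr_j\vt_j+\vr_j/\vt_j .
$$
As $\vr_j|\vu_j|^2$ is locally equi-integrable, so is $\vr_js_j\vu_j$, and it converges to $\vr s\vu$ in $L^1_{\rm loc}(\Omega)$. Third,
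$$
\vr_j|\vf_0\cdot\vu_j|\lesssim\vr_j^{1/2}(d^a\vr_j|\vu_j|^2)^{1/2}
$$
is equi-integrable on all of $\Omega$. Hence $(\vr,\vu,\vt)$ is a variational entropy solution.

Finally, let $m>1$. Then $b<2-\ell$, so we may take $g>b$ in \eqref{b1}. It follows that $\Pi_j|\vu_j|$ is locally equi-integrable, and
$$
\big(\tfrac12\vr_j|\vu_j|^2+\vr_je_j+\pi_j\big)\vu_j\to\big(\tfrac12\vr|\vu|^2+\vr e+\pi\big)\vu\quad\text{in }L^1_{\rm loc}(\Omega).
$$
Since $\frac1t+\frac1q-\frac13=\frac23+\frac1{3m}<1$, we have $\vu_j\to\vu$ in $L^{t'}(\Omega)$ and $\tS_j\vu_j\rightharpoonup\tS\vu$ in $L^1(\Omega)$. Since $m+2<3m$, the sequence $\kappa(\vt_j)^{1/2}\vt_j$ converges strongly in $L^2(\Omega)$, and $\vq_j\rightharpoonup\vq$ in $L^1(\Omega)$. So the total energy equation passes to the limit, and the solution is weak. \qed

\end{document}
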